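\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\vir}{{\operatorname{vir}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cN{\mathcal N}
\newcommand\Tg{T_{\log}}

\title{All-genus WDVV recursion, degeneration, and the Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousseau and Wu used Donaldson--Thomas invariants of quivers to prove an all-genus WDVV recursion for the local 3-fold $\cO_X(-D)$, where $D$ is a smooth rational ample curve on a surface $X$. We give a short proof that stays inside Gromov--Witten theory. We degenerate $X$ to the normal cone of $D$ and compare two specializations of the point conditions. This produces a Toda equation, whose derivative is the recursion. The argument treats all pairs $(X,D)$ at once, and it needs $D^2>0$ rather than ampleness.
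\end{abstract}

\maketitle

\section{Introduction}

\subsection{All-genus recursion}
Fix a smooth complex projective surface $X$ with a nef divisor $D$, and write $\Tg=-K_X-D$. We call an effective curve class $\beta$ \emph{admissible} if $D\cdot\beta>0$ and $\Tg\cdot\beta\geq 0$. For such a class put $m=\Tg\cdot\beta$. The Gromov--Witten invariants of the 3-fold $\cO_X(-D)$ with point insertions, and their generating series, are
\[
N_{g,\beta}\coloneqq\int_{[\bM_{g,m}(X,\beta)]^{\vir}}e\big(R^1\pi_*u^*\cO_X(-D)\big)\prod_{j=1}^m\ev_j^*[pt],
\qquad
F_\beta\coloneqq\sum_{g\geq0}N_{g,\beta}\,h^{2g-2+m}.
\]
Throughout, $\pi$ is the universal curve, $u$ is the universal map, and domains are connected. We set $F_\beta=0$ when $\Tg\cdot\beta<0$, and $q=e^{\sqrt{-1}h}$. Our purpose is to give a direct proof of the main theorem of \cite{BW}.

\begin{thm}[{\cite[Theorem 1.1]{BW}}]\label{thm:main}
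Suppose that $D$ is ample and has virtual genus $0$, that is, $\Tg\cdot D=2$. Then every curve class $\beta$ with $\Tg\cdot\beta\geq3$ satisfies
\begin{equation}\label{eqn:rec}
F_\beta=\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1,\beta_2>0}}F_{\beta_1}F_{\beta_2}\left(q^{D\cdot\beta_1}+q^{-D\cdot\beta_1}-2\right)\binom{\Tg\cdot\beta-3}{\Tg\cdot\beta_1-1},
\end{equation}
where $\binom{n}{k}=0$ unless $0\leq k\leq n$.
\end{thm}

Bousseau and Wu pass from local to relative invariants by \cite{GGR,BFGW}, and from relative invariants to refined Donaldson--Thomas invariants of quivers by \cite{Bou21a}, which rests on the quantum tropical vertex \cite{Bou20}. They then treat three families of quivers with reflection functors, framed moduli spaces and small resolutions, extending the work of Reineke--Weist \cite{RW}. They point out that a proof within Gromov--Witten theory was available only in genus $0$, through \cite{FW}. The proof below is of this kind and works in all genera. It uses no quivers and no tropical geometry.

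\subsection{Toda equation}
Under the hypotheses of Theorem \ref{thm:main}, the surface $X$ is $\PP^2$ or a Hirzebruch surface \cite[Corollary 2.3]{LP}. Ample divisors on these surfaces are very ample, so a general member of $|D|$ is a smooth rational curve, by Bertini's theorem and adjunction. From now on we assume only that
\[
D\subset X\text{ is a smooth rational curve with }D^2>0.
\]
Then $D$ is nef and $\Tg\cdot D=2$. Define a potential $F$ and a linear operator $\Delta$ by
\[
F\coloneqq\sum_{\beta\text{ admissible}}F_\beta\,\frac{x^{\Tg\cdot\beta}}{(\Tg\cdot\beta)!}\,Q^\beta,
\qquad
\Delta Q^\beta\coloneqq\left(q^{D\cdot\beta}+q^{-D\cdot\beta}-2\right)Q^\beta .
\]

\begin{thm}\label{thm:toda}
We have $\partial_x^2F=F_D\,Q^D\exp(\Delta F)$.
\end{thm}

Theorem \ref{thm:main} follows by differentiating in $x$.

\begin{rmk}
For ample $D$, exponential identities of this type appear on the quiver side in \cite{RW} and \cite[Section 5]{BW}, and the final differentiation is taken from there. The name refers to the Toda equation for Hurwitz numbers \cite{Pan,Ok}, which has the same shape. We do not use that equation.
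\end{rmk}

\subsection{Degeneration}
Theorem \ref{thm:toda} comes from two expressions for $F_\beta$ in terms of the same auxiliary series. Let $\bM_{g,m}(X/D,\beta)$ be the space of relative stable maps with $m$ interior markings and a single contact point with $D$. Write $\EE$ for the Hodge bundle and $\lambda_g=c_g(\EE)$. For admissible $\beta$ and $m=\Tg\cdot\beta$, put
\[
F_\beta^{X/D}\coloneqq\sum_{g\geq0}h^{2g-1+m}\int_{[\bM_{g,m}(X/D,\beta)]^{\vir}}(-1)^g\lambda_g\prod_{j=1}^m\ev_j^*[pt].
\]
These series will be eliminated, so we never need to compute them.

Let $\cN$ be the normal bundle of $D$, and let $p\colon P\to D$ be the projective completion of its total space. We denote by $D_0$ the zero section, which has normal bundle $\cN$, by $D_\infty$ the section at infinity, and by $f$ the fiber class. Let $\omega\in H^2(D)$ be the point class. For $a\in\{0,1\}$ and positive integers $d_1,\dots,d_\ell$, with $\ell=1$ if $a=0$, let $\bM^P_{g,a}$ be the space of genus $g$ relative stable maps to $(P,D_\infty)$ of class $aD_0+(\sum d_i)f$, with $2a$ interior markings and ordered contact points of orders $d_1,\dots,d_\ell$. Let $\rho_i\colon\bM^P_{g,a}\to D$ be the evaluation at the $i$-th contact point, and put
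\begin{equation}\label{eqn:V}
V_a(d_1,\dots,d_\ell)\coloneqq d_1\cdots d_\ell\sum_{g\geq0}h^{2g-2+2a+\ell}\int_{[\bM^P_{g,a}]^{\vir}}e\big(R^1\pi_*u^*\cO_P(-D_0)\big)\prod_{j=1}^{2a}\ev_j^*[pt]\prod_{i=1}^\ell\rho_i^*\omega .
\end{equation}
We degenerate $X$ to $X\cup P$ and send either none or two of the point conditions into $P$.

\begin{thm}\label{thm:deg}
Let $\beta$ be admissible. Then
\begin{equation}\label{eqn:deg0}
F_\beta=V_0(D\cdot\beta)\,F_\beta^{X/D}.
\end{equation}
If moreover $\Tg\cdot\beta\geq2$, then
\begin{equation}\label{eqn:deg2}
\frac{F_\beta}{(\Tg\cdot\beta-2)!}=\sum_{\ell\geq0}\frac1{\ell!}\sum_{\substack{\beta_1+\dots+\beta_\ell=\beta-D\\ \beta_i\ \mathrm{admissible}}}V_1(D\cdot\beta_1,\dots,D\cdot\beta_\ell)\prod_{i=1}^\ell\frac{F_{\beta_i}^{X/D}}{(\Tg\cdot\beta_i)!}.
\end{equation}
\end{thm}

\subsection{Localization}
For the action of $\C^*$ on the fibers of $P$, only one fixed locus contributes to each integral in \eqref{eqn:V}. This gives the following values.

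\begin{thm}\label{thm:loc}
We have
\[
V_0(d)=\frac{(-1)^{d-1}}{2\sin(dh/2)},\qquad
V_1(d_1,\dots,d_\ell)=V_1(\emptyset)\prod_{i=1}^\ell(-1)^{d_i}\,2\sin(d_ih/2).
\]
\end{thm}

The factor attached to a contact point of order $d$ in $V_1$, divided by $V_0(d)$, is $q^d+q^{-d}-2$. This is the origin of the coefficient in \eqref{eqn:rec}.

Besides the degeneration and localization formulas, the proofs use two facts. The first is Mumford's relation $c(\EE)c(\EE^\vee)=1$ \cite{Mum}, which includes $\lambda_g^2=0$ for $g>0$. The second is the value of the one-point invariants of $\PP^1$ in degrees $0$ and $1$. Put
\[
c_{g,a}\coloneqq\int_{[\bM_{g,1}(\PP^1,a)]^{\vir}}\psi_1^{2g-2+2a}\,\ev_1^*\omega,
\]
with the convention $c_{0,0}=1$. Then
\begin{equation}\label{eqn:onept}
\sum_{g\geq0}(-1)^gc_{g,a}\,z^{2g}=\left(\frac{\sin(z/2)}{z/2}\right)^{2a-1},\qquad a=0,1.
\end{equation}
See \cite[Theorem 2]{FP} for $a=0$ and \cite[(3.12)]{OP} for both cases.

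\begin{rmk}
The degeneration of the line bundle and the vanishing in Lemma \ref{lem:leaf} come from van Garrel--Graber--Ruddat \cite{GGR}. Following it by localization on $P$ is the method of Bousseau--Fan--Guo--Wu \cite{BFGW}, which is the closest precedent for our argument. In particular, \eqref{eqn:deg0} with the value of $V_0$ is the local/relative correspondence \cite[Theorem 1.7]{BW}, which we reprove along the way. What we add is the second expression \eqref{eqn:deg2}, the factorization of $V_1$, and the comparison of the two expressions.

The idea of moving point conditions onto a divisor goes back to Caporaso--Harris \cite{CH}. The curve in $P$ through two points plays the role of a floor in a floor diagram. Fomin--Mikhalkin \cite{FM} used such diagrams to count rational plane curves with maximal tangency to a line, and Bousseau \cite{Bou21b} found similar products of sines for floors with a $\lambda$ class.
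\end{rmk}

\subsection{Organization of the paper}
Sections \ref{sec:deg} and \ref{sec:loc} contain the proofs of Theorems \ref{thm:deg} and \ref{thm:loc}. Section \ref{sec:proof} deduces Theorems \ref{thm:toda} and \ref{thm:main}. Appendix \ref{app}, which the proof does not need, treats the case $D^2=0$ and uses it to rederive \eqref{eqn:onept} for $a=1$.

\section{Degeneration}\label{sec:deg}
In this section, we recall the degeneration formula, show that only star-shaped graphs contribute to it, and obtain Theorem \ref{thm:deg} from a dimension count.

\subsection{Degeneration formula}\label{subsec:degfm}
Consider a projective family over $\A^1$ with smooth total space, whose special fiber consists of two smooth varieties $Y_1,Y_2$ meeting transversally along $Z$. By \cite{Li}, the virtual class of stable maps to the general fiber specializes to
\begin{equation}\label{eqn:Li}
\sum_\Gamma\frac{d_1\cdots d_\ell}{\ell!}\;\delta^!\prod_{v}[\bM_v]^{\vir}.
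\end{equation}
See \cite{KLR,AMW} for this form, with one factor for each vertex. Here $\Gamma$ runs over connected bipartite graphs with $\ell\geq 0$ ordered edges of positive weights $d_1,\dots,d_\ell$, together with a splitting of the genus, the curve class and the markings. The space $\bM_v$ parametrizes relative stable maps to $(Y_1,Z)$ or $(Y_2,Z)$ whose contact orders are the weights of the edges at $v$, and $\delta$ is the diagonal of $Z^\ell$. When $\Gamma$ is a tree, the total genus is the sum of the genera of the vertices.

\subsection{A vanishing lemma}
The next lemma is used both here and in Section \ref{sec:loc}. We denote vector bundles on the base of a family by their fibers.

\begin{lem}\label{lem:leaf}
Let $C$ be a family of nodal curves obtained by gluing two families $C'$ and $C''$ at $r$ nodes. Suppose that $C''$ has $s$ connected components, of genera $g_1,\dots,g_s$, each containing at least one of these nodes. Let $L$ be a line bundle on $C$, trivialized on $C''$, with $H^0(C',L)=0$ on every fiber. Then
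\[
e\big(H^1(C,L)\big)=
\begin{cases}
0&\text{if }r>s,\\
e\big(H^1(C',L)\big)\prod_{i=1}^s(-1)^{g_i}\lambda_{g_i}&\text{if }r=s.
\end{cases}
\]
The same holds equivariantly for a torus acting trivially on $C''$ and preserving the trivialization.
\end{lem}

\begin{proof}
Normalizing the $r$ nodes gives the exact sequence
\[
0\to\C^s\to\C^r\to H^1(C,L)\to H^1(C',L)\oplus H^1(C'',\cO)\to0 .
\]
The first map is constant, so its cokernel is a trivial bundle of rank $r-s$ and weight $0$. The bundle $H^1(C'',\cO)$ is the sum of the dual Hodge bundles of the components.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deg}}
Let $W$ be the blow-up of $X\times\A^1$ along $D\times\{0\}$. Its special fiber is $X\cup P$, with $D\subset X$ glued to $D_\infty\subset P$. Let $L$ be the ideal sheaf of the strict transform of $D\times\A^1$. It restricts to $\cO_X(-D)$ on the general fiber, to $\cO_X$ on the component $X$, and to $\cO_P(-D_0)$ on $P$. Since $L^\vee$ is nef on every fiber and has degree $D\cdot\beta>0$ on our connected curves, $u^*L$ has no sections. Thus $R^1\pi_*u^*L$ is a vector bundle over the whole family of moduli spaces.

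Let $m=\Tg\cdot\beta$ and choose $k\in\{0,2\}$ with $k\leq m$. We specialize the first $k$ points into $P$ and the other $m-k$ into $X$, and compute $N_{g,\beta}$ by \eqref{eqn:Li}.

\smallskip\noindent\emph{Step 1: the graph is a star.}
Every graph has a $P$-vertex, because $L$ is trivial on $X$. The class of a $P$-vertex is $aD_0+df$, where $a\geq0$ is its degree over $D$ and $d$ is the sum of the adjacent weights. Its intersection with $D_0$ is $aD^2+d$. This is positive if $d>0$, and if $d=0$ the vertex is the whole graph and the intersection is $D\cdot\beta>0$. So Lemma \ref{lem:leaf} applies, with $C'$ the part of the curve on the side of $P$ and $C''$ the part on the side of $X$. It shows that a graph contributes only if all its $X$-vertices have valence one.

By connectedness, such a graph has a single $P$-vertex, of class $aD_0+df$, joined to $\ell\geq0$ leaves. If the $i$-th leaf has genus $g_i$, class $\beta_i$ and $m_i$ interior markings, then
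\begin{equation}\label{eqn:split}
d_i=D\cdot\beta_i,\qquad \beta=aD+\sum_i\beta_i,\qquad m=k+\sum_im_i .
\end{equation}
By the lemma, the Euler class splits into $e(R^1\pi_*u^*\cO_P(-D_0))$ on the $P$-vertex and $(-1)^{g_i}\lambda_{g_i}$ on the leaves.

\smallskip\noindent\emph{Step 2: the dimension count.}
The diagonal of $D\simeq\PP^1$ has class $1\otimes\omega+\omega\otimes1$. So the $i$-th edge inserts $\omega^{\epsilon_i}$ on the leaf and $\omega^{1-\epsilon_i}$ on the $P$-vertex, with $\epsilon_i\in\{0,1\}$. The leaf has virtual dimension $\Tg\cdot\beta_i+g_i+m_i$, and its integrand has degree $g_i+2m_i+\epsilon_i$. A nonzero term therefore has $\Tg\cdot\beta_i=m_i+\epsilon_i$. Summing over $i$, and using \eqref{eqn:split} and $\Tg\cdot D=2$, we get
\[
k=2a+\sum_i\epsilon_i .
\]
If $a=0$, the curve at the $P$-vertex lies over a single point of $D$, so all its evaluation maps to $D$ agree. As $\omega^2=0$, this vertex then admits at most one insertion divisible by $\omega$.

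Take $k=0$. Then $a=0$ and all $\epsilon_i=0$, so the $P$-vertex receives $\ell$ insertions of $\omega$. Hence $\ell=1$ and $\beta_1=\beta$. Summing over the genera gives \eqref{eqn:deg0}.

Take $k=2$. The point class $[D_0]\cdot p^*\omega$ of $P$ is inserted twice, which rules out $a=0$. Hence $a=1$, all $\epsilon_i=0$, and $m_i=\Tg\cdot\beta_i$. There are $(m-2)!/\prod m_i!$ ways to distribute the remaining markings among the leaves. Summing over the genera gives \eqref{eqn:deg2}.

In both cases the powers of $h$ match: if the $P$-vertex has genus $g_0$, then
\[
(2g_0-2+2a+\ell)+\sum_i(2g_i-1+m_i)=2g-2+m .
\]
This proves Theorem \ref{thm:deg}. \qed

\section{Localization}\label{sec:loc}
In this section, we reduce the integrals in \eqref{eqn:V} to integrals over stable maps to $D$ of degree $a\leq1$, and then prove Theorem \ref{thm:loc}.

\subsection{Fixed loci}
Let $\C^*$ scale the fibers of $P$, with weight $t$ on the normal bundle $\cN$ of $D_0$. We linearize $\cO_P(-D_0)$ as a subsheaf of $\cO_P$. It is then equivariantly trivial away from $D_0$, and it restricts to $\cN^\vee$, with weight $-t$, on $D_0$. We lift the point class to $[D_0]\cdot p^*\omega$, which restricts to $t\omega$ on $D_0$ and to $0$ on $D_\infty$.

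The localization formula \cite{GP}, \cite[Section 3]{GV} writes each integral in \eqref{eqn:V} as a sum over the fixed loci, on which the integrand is divided by the Euler class of the virtual normal bundle. The domain of a fixed map is a union $C'\cup C''$. The part $C'$ maps to $P$. It consists of $C_0=u^{-1}(D_0)$ and of covers of fibers, totally ramified over $D_0$ and $D_\infty$. The part $C''$ is empty if the target is not expanded. Otherwise it is the possibly disconnected domain of a stable map to the rubber, that is, to a chain of copies of $P$ taken up to fiberwise scaling. In that case the virtual class of the fixed locus is, up to a constant, the fiber product of the virtual classes for $C'$ and for the rubber maps.

\begin{lem}\label{lem:rubber}
The fixed loci with expanded target contribute zero.
\end{lem}

\begin{proof}
Suppose that such a locus contributes. The curve meets $D_0$ and is connected, so every connected component of $C''$ meets $C'$, and every connected component of $C'$ contains a cover of a fiber. Thus Lemma \ref{lem:leaf} applies to $u^*\cO_P(-D_0)$. It shows that each connected component $C_i''$ of $C''$ is attached at exactly one node, and that the integrand is divisible by $\prod_i\lambda_{g_i}$, where $g_i$ is the genus of $C_i''$. In particular $C'$ is connected. So is $C_0$, since a cover of a fiber meets the rest of $C'$ only over $D_0$.

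If $a=1$, both interior markings must lie on $C_0$. Their insertions have product zero unless $C_0$ has positive degree over $D$. Hence, for either value of $a$, each $C''_i$ lies over a single point of $D$. It then has the same total contact order at the two ends of the rubber, so it carries at least one of the $\ell$ contact points. It carries exactly one, because $\omega^2=0$.

Represent $\omega$ by a point of an open set $U\subset D$ on which $\cN$ and the tangent bundle $T_D$ are trivial. Over $U$, the moduli space for $C''$ is the product of $U^\ell$ with a space of rubber maps to $\PP^1$. Its obstruction theory has the additional summand $\bigoplus_iH^1(C''_i,\cO)\otimes T_D$, as in \cite[Section 1.2]{MP}. The virtual class therefore supplies a second factor $\prod_i\lambda_{g_i}$, and Mumford's relation forces all $g_i=0$.

Now each $C_i''$ has genus $0$, has no interior marking, and has one point over each end of the rubber. It is thus a chain of covers $z\mapsto z^{d_i}$ of fibers. The rubber map is then invariant under scaling, which contradicts stability.
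\end{proof}

\subsection{The remaining fixed locus}
When the target is not expanded, the domain $C$ is the connected curve $C_0$ together with covers $C_1,\dots,C_\ell$ of fibers, of degrees $d_1,\dots,d_\ell$, attached at points $y_1,\dots,y_\ell$. Assume first that $(g,a)\neq(0,0)$. Then the fixed locus is $\bM_{g,\ell+2a}(D,a)$ with its usual virtual class, up to a factor $1/\prod d_i$ from the automorphisms of the covers. We number the $y_i$ as the first $\ell$ markings. The insertion $\rho_i^*\omega$ becomes $\ev_i^*\omega$, which lets us ignore $\ev_i^*c_1(\cN)$ in the weights below.

The bundle $T_P(-\log D_\infty)$ is an extension of $p^*T_D$ by $\cO_P(D_0)$, and the cohomology of $u^*p^*T_D$ has weight $0$. So the virtual normal bundle consists of the moving part of $H^\bullet(C,u^*\cO_P(D_0))$ and of the smoothings of the nodes $y_i$, which have Euler classes $t/d_i-\psi_i$. For $M=u^*\cO_P(\pm D_0)$ we use the sequence
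\[
0\to\bigoplus_iM|_{C_i}(-y_i)\to M\to M|_{C_0}\to0 .
\]
The restrictions to $C_0$ together contribute the equivariant class
\[
\Theta\coloneqq e\big(-R\pi_*u^*(\cN\oplus\cN^\vee)\big).
\]
On a cover of degree $d$, let $z$ be the coordinate vanishing at the node $y$, so that $z$ has weight $-t/d$. Then $H^0(\cO((d-1)y))$ has basis $1,z^{-1},\dots,z^{-(d-1)}$, and $H^1(\cO(-(d+1)y))$ has basis $z,\dots,z^d$. The total factor of this cover is
\[
\frac1d\cdot\frac{\prod_{k=1}^{d}(-kt/d)}{\prod_{k=1}^{d-1}(kt/d)}\cdot\frac1{t/d-\psi}=\frac{(-1)^d}{1-d\psi/t}.
\]
The integral in \eqref{eqn:V} is independent of $t$, and we set $t=1$ from now on. It equals
\begin{equation}\label{eqn:vertex}
\int_{[\bM_{g,\ell+2a}(D,a)]^{\vir}}\Theta\,\prod_{j=1}^{\ell+2a}\ev_j^*\omega\,\prod_{i=1}^\ell\frac{(-1)^{d_i}}{1-d_i\psi_i}.
\end{equation}

If $(g,a)=(0,0)$, then $C$ is a single cover of degree $d$ and $C_0$ is a point $y$. The infinitesimal automorphism of $C$ that moves $y$ has weight $t/d$, and the integral in \eqref{eqn:V} equals
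\begin{equation}\label{eqn:unstable}
\frac1d\cdot\frac td\cdot\frac{\prod_{k=1}^{d-1}(-kt/d)}{\prod_{k=1}^{d}(kt/d)}=\frac{(-1)^{d-1}}{d^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:loc}}
Write $\C_{\pm}$ for the representations of weights $\pm t$. At $t=1$, Mumford's relation in genus $g$ reads
\begin{equation}\label{eqn:mumford}
e(\EE^\vee\otimes\C_+)\,e(\EE^\vee\otimes\C_-)=(-1)^g .
\end{equation}

\smallskip\noindent\emph{Case $a=0$.}
The insertion $\ev_1^*\omega$ fixes the image point in $D$, so \eqref{eqn:mumford} lets us replace $\Theta$ by $(-1)^{g-1}$. Then \eqref{eqn:vertex} equals $(-1)^{d-1}(-1)^gd^{2g-2}c_{g,0}$. By \eqref{eqn:unstable}, this expression is also correct for $g=0$. Now \eqref{eqn:onept} gives
\[
V_0(d)=\frac{(-1)^{d-1}}{dh}\sum_{g\geq0}(-1)^gc_{g,0}(dh)^{2g}=\frac{(-1)^{d-1}}{2\sin(dh/2)}.
\]

\smallskip\noindent\emph{Case $a=1$.}
By \eqref{eqn:vertex}, we have $V_1(d_1,\dots,d_\ell)=I(d_1,\dots,d_\ell)\prod_i(-1)^{d_i}d_ih$, where
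\[
I(d_1,\dots,d_\ell)\coloneqq\sum_{g\geq0}h^{2g}\int_{[\bM_{g,\ell+2}(D,1)]^{\vir}}\Theta\,\prod_{j=1}^{\ell+2}\ev_j^*\omega\,\prod_{i=1}^\ell\frac1{1-d_i\psi_i}.
\]
It remains to show that
\begin{equation}\label{eqn:factor}
I(d_1,\dots,d_\ell)=I(d_1,\dots,d_{\ell-1})\,\frac{\sin(d_\ell h/2)}{d_\ell h/2}.
\end{equation}

Degenerate $D$ to $D\cup\PP^1$ by blowing up a point of $D\times\A^1$, and pull back $\cN$ from $D$. The maps have degree one, so every graph in \eqref{eqn:Li} has two vertices and one edge, of weight $1$. The bundle $\cN$ is trivial on the bubble $\PP^1$. If the vertex on the bubble has genus $g'$, the normalization sequence and \eqref{eqn:mumford} show that $\Theta$ restricts to $(-1)^{g'}$ times the class $\Theta$ of the other vertex. Each series $I$ is therefore the product of a series for $D$ and a series for the bubble.

On the left-hand side of \eqref{eqn:factor} we send only the $\ell$-th point to the bubble, and on the right-hand side we send no point there. The two series for $D$ are then the same. An unmarked bubble contributes $1$, because $\bM_{g',0}(\PP^1/\infty,1)$ has virtual dimension $2g'$ and is a point for $g'=0$. The marked bubble contributes
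\[
\sum_{g'\geq0}(-1)^{g'}(d_\ell h)^{2g'}\int_{[\bM_{g',1}(\PP^1/\infty,1)]^{\vir}}\psi_1^{2g'}\ev_1^*\omega .
\]
The last integral is $c_{g',1}$, as one sees by applying the same degeneration to $c_{g',1}$, where the unmarked side again contributes $1$. So \eqref{eqn:factor} follows from \eqref{eqn:onept}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
In this section, we eliminate the relative invariants from Theorem \ref{thm:deg} and then differentiate.

\begin{proof}[Proof of Theorem \ref{thm:toda}]
For $\beta=D$, only the term $\ell=0$ occurs in \eqref{eqn:deg2}, so $V_1(\emptyset)=F_D$. For an admissible class $\beta$ with $D\cdot\beta=d$, equation \eqref{eqn:deg0} and Theorem \ref{thm:loc} give
\[
(-1)^d\,2\sin(dh/2)\,F_\beta^{X/D}=-\big(2\sin(dh/2)\big)^2F_\beta=(q^d+q^{-d}-2)F_\beta .
\]
Substituting this and the product formula for $V_1$ into \eqref{eqn:deg2}, we obtain
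\[
\frac{F_\beta}{(\Tg\cdot\beta-2)!}=F_D\sum_{\ell\geq0}\frac1{\ell!}\sum_{\substack{\beta_1+\dots+\beta_\ell=\beta-D\\ \beta_i\text{ admissible}}}\ \prod_{i=1}^\ell\frac{(q^{D\cdot\beta_i}+q^{-D\cdot\beta_i}-2)F_{\beta_i}}{(\Tg\cdot\beta_i)!}.
\]
Multiply by $x^{\Tg\cdot\beta-2}Q^\beta$ and sum over the admissible classes with $\Tg\cdot\beta\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariants depend only on the line bundle $\cO_X(D)$, so we may replace $D$ by a smooth rational member of $|D|$. Differentiating the equation of Theorem \ref{thm:toda} gives
\[
\partial_x^3F=(\partial_x\Delta F)\,(\partial_x^2F).
\]
Put $m=\Tg\cdot\beta\geq 3$ and $m_i=\Tg\cdot\beta_i$. As $D$ is ample, it is positive on every nonzero effective class. So the coefficient of $x^{m-3}Q^\beta$ reads
\[
\frac{F_\beta}{(m-3)!}=\sum_{\substack{\beta_1+\beta_2=\beta,\ \beta_i>0\\ m_1\geq1,\ m_2\geq2}}\left(q^{D\cdot\beta_1}+q^{-D\cdot\beta_1}-2\right)\frac{F_{\beta_1}}{(m_1-1)!}\,\frac{F_{\beta_2}}{(m_2-2)!},
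\]
which is \eqref{eqn:rec}.
\end{proof}

\begin{rmk}
As a numerical check, let $D$ be a conic in $\PP^2$ and index classes by their degree. The initial values in \cite[Section 6]{BW} satisfy $F_1^2=-q/(q-1)^2$ and $F_2=-1$. Theorem \ref{thm:toda} then gives
\begin{align*}
F_4&=(q^4+q^{-4}-2)-(q^2+q^{-2}-2)^2F_1^2\\
&=(q-1)^2(q^6+3q^5+7q^4+10q^3+7q^2+3q+1)/q^4,
\end{align*}
in agreement with the table there.
\end{rmk}

\appendix
\section{The case $D^2=0$}\label{app}
Bousseau and Wu show that \eqref{eqn:rec} fails when $D$ is a fiber of the first Hirzebruch surface \cite[Appendix A]{BW}. In this appendix, we find the correction in all genera, for any smooth rational curve $D\subset X$ with $D^2=0$.

The strict inequality $D^2>0$ was used only to define $F_D$ and $V_1(\emptyset)$, that is, for the term $\ell=0$ of \eqref{eqn:deg2}. When $D^2=0$, the class $D$ is not admissible and this term does not occur. The other terms are computed as before, with $I(\emptyset)$ in place of $V_1(\emptyset)$. Since $\cN$ is trivial, \eqref{eqn:mumford} gives $\Theta=(-1)^{g-1}$. Since $\bM_{g,2}(D,1)$ has virtual dimension $2g+2$, we get $I(\emptyset)=-1$. Therefore
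\begin{equation}\label{eqn:toda0}
\partial_x^2F=Q^D\big(1-\exp(\Delta F)\big).
\end{equation}
Differentiating, we find that \eqref{eqn:rec}, summed over admissible $\beta_1,\beta_2$, holds for admissible $\beta$ once the term
\[
-\left(q^{D\cdot\beta}+q^{-D\cdot\beta}-2\right)F_{\beta-D}
\]
is added to its right-hand side. In genus $0$ this is the term $(D\cdot\beta)^2N_{0,\beta-D}$ found in \cite[Appendix A]{BW}.

Equation \eqref{eqn:toda0} also shows that the appeal to \cite{OP} can be avoided. Let $\phi(z)$ be the left-hand side of \eqref{eqn:onept} for $a=1$ divided by the right-hand side. It is an even power series with constant term $1$. If we do not assume $\phi=1$, our argument proves \eqref{eqn:toda0} with $\Delta Q^\beta$ multiplied by $\phi((D\cdot\beta)h)$.

Apply this to the blow-up of $\PP^2$ at a point, with line class $H$, exceptional curve $E$, and $D$ in the class $H-E$. The curve $E$ has normal bundle $\cO(-1)^{\oplus2}$ in $\cO_X(-D)$, so the multiple cover formula \cite[Theorem 3]{FP} gives $F_{dE}=\frac1d(2\sin(dh/2))^{-2}$. On the other hand $F_{D+2E}=0$, because the only curve of class $H+E$ through two general points is the disjoint union of a line and $E$. The coefficient of $Q^{D+2E}$ now gives $\phi(2h)=\phi(h)^2$. If $cz^{2k}$ were the first nonzero term of $\phi-1$, then $4^kc=2c$, which is impossible. Hence $\phi=1$.

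\end{document}
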